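\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,url}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{stated}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}

\newcommand{\m}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Finiteness for splittings of groups over free groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}
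\maketitle

\begin{abstract}
We prove that a torsion-free hyperbolic group has only finitely many unfolded splittings over
the free group of rank two, up to automorphisms. In contrast, we construct a finitely presented group
with no small splitting which has infinitely many.
The first result comes from a general finiteness theorem: up to automorphisms, finitely many trees dominate
all the splittings of a torsion-free hyperbolic group over two-generator subgroups,
or over quasiconvex subgroups of a given isomorphism type.
We show that this fails for non-quasiconvex free groups of rank three.
\end{abstract}

Let $M$ be a closed orientable irreducible $3$-manifold.
If $M$ is atoroidal, it contains only finitely many incompressible surfaces of a given genus
up to isotopy (see \cite{JO}).
If it contains an incompressible torus, one can often produce infinitely many by spinning a surface around this torus.
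In terms of $\pi_1(M)$, the absence of splittings over small groups forces the
finiteness of the splittings over a given large group.

For a finitely presented group $G$, the splittings over cyclic groups, and more generally over slender groups,
are described by JSJ theory \cite{RS97,DSa,FP,GL}.
Going beyond this setting is the subject of problems by Rips and Papasoglu \cite{AIM}.
The first large edge group to consider is the free group $F_2$ of rank two.
Some care is needed in counting, because a splitting $A*_CB$ can be folded to $(A*_CC')*_{C'}B$
for any $C\subset C'\subset B$. Following \cite{AIM}, say that a splitting over $C$ is \emph{unfolded}
if $G$ does not split over a proper subgroup of $C$.
We answer the following question (compare Papasoglu's problem \cite[Problem 1.2]{AIM}):
can a finitely presented group with no small splitting have infinitely many unfolded splittings over $F_2$?

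\begin{stated}{Main Theorem.}
A torsion-free hyperbolic group $G$ has only finitely many unfolded splittings over subgroups isomorphic to $F_2$,
up to the action of $\Aut(G)$. If $G$ has no cyclic splitting, it has only finitely many of them.

On the other hand, there is a finitely presented torsion-free group which splits over no small subgroup,
and whose unfolded splittings over subgroups isomorphic to $F_2$ fall into infinitely many orbits under automorphisms.
\end{stated}

The first assertion comes from a description of all the splittings, unfolded or not, with any number of edges.
Recall that a $G$-tree $S$ \emph{dominates} $T$ if there is an equivariant map $S\to T$.
When edge stabilizers are finitely generated, this means that $T$ is obtained from $S$ by finitely many
collapses, subdivisions and folds \cite{BF91}.
The description holds for \emph{admissible} families of subgroups (Definition \ref{dfn_adm}). These include:
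\begin{itemize}
\item all two-generator subgroups, with no quasiconvexity assumption;
\item the quasiconvex free subgroups of rank at most $r$, and more generally the quasiconvex subgroups
isomorphic to a free factor of a given finitely generated group;
\item all $r$-generator subgroups, if $G$ is locally quasiconvex.
\end{itemize}

\begin{stated}{Theorem \ref{thm_dom}.}
Let $G$ be a torsion-free hyperbolic group and $\cala$ an admissible family.
There are finitely many trees $S_1,\dots,S_k$ such that every tree with edge stabilizers in $\cala$
is dominated by $\alpha\cdot S_i$ for some $i$ and some $\alpha\in\Aut(G)$.

The edge stabilizers of $S_i$ are finitely generated subgroups of members of $\cala$.
They belong to $\cala$ if all members of $\cala$ are quasiconvex.
\end{stated}

Without quasiconvexity, the number two is optimal, even for free edge groups.

\begin{stated}{Theorem \ref{thm_three}.}
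There is a torsion-free hyperbolic group with no cyclic splitting having infinitely many splittings over free groups
of rank $3$, no two of which are dominated by a common tree.
\end{stated}

In both counterexamples, the edge groups of the various splittings share a non-abelian subgroup.
When edge groups meet trivially, one gets a bound which requires neither hyperbolicity nor finite presentation:
in a finitely generated torsion-free group with no cyclic splitting, two unfolded splittings over $F_2$
whose edge groups meet trivially and are not elliptic in the other splitting
have intersection number at most $36$ (Proposition \ref{prop_inter}).
\\

Here is how these results relate to earlier work.
\begin{description}
\item[\normalfont\textsl{Cyclic splittings.}] A one-ended hyperbolic group has finitely many splittings over virtually cyclic groups
up to automorphisms (see \cite{Sela_acyl,Del99,GL_vertex}). We use the cyclic JSJ decomposition
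\cite{Sela_JSJ} to choose the automorphism in Theorem \ref{thm_dom}.
\item[\normalfont\textsl{Acylindrical splittings.}] The closest results are the finiteness theorems of Sela \cite{Sela_acyl}
and Delzant \cite{Del99} for $k$-acylindrical splittings with $k$ fixed, and our use of a limiting $\bbR$-tree follows Sela.
Here the hypothesis bears on the edge groups only. No constant $k$ is given, and a splitting over $F_2$
need not be acylindrical at all.
\item[\normalfont\textsl{Finiteness of subgroups.}] A torsion-free hyperbolic group has finitely many conjugacy classes of one-ended
subgroups with two generators \cite{Del91}, or of a given finitely presented isomorphism type \cite{RS94,Del95}.
This is false for free subgroups. Our substitute is Proposition \ref{prop_thick}, whose proof adapts the
Nielsen method of Kapovich and Weidmann \cite{KW} (see also the carrier graphs of \cite{WW}).
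\end{description}

Section \ref{sec_prelim} fixes the vocabulary and states the results we quote.
In section \ref{sec_short}, we locate the short elements of an admissible subgroup, and we deduce
a bound on the number of edges that a given element can fix.
Section \ref{sec_lengths} turns this into a bound on translation lengths.
Theorem \ref{thm_dom} and the first half of the Main Theorem are proved in section \ref{sec_finite}.
Section \ref{sec_fail} contains the two counterexamples, and section \ref{sec_inter} the bound on intersection numbers.

\tableofcontents

\section{Definitions and preliminaries}\label{sec_prelim}

\subsection{Basic vocabulary}

Let $G$ be a finitely generated group. Unless otherwise stated, a \emph{tree} is a simplicial tree with a minimal
action of $G$ without inversion, considered up to equivariant isomorphism. It may be a point.
A \emph{splitting over $C$} is a tree with one orbit of edges, having $C$ as an edge stabilizer.
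The trivial group counts as cyclic, and a group is \emph{small} if it does not contain $F_2$.
For $\alpha\in\Aut(G)$, we denote by $\alpha\cdot T$ the tree $T$ on which $g$ acts as $\alpha\m(g)$.

A tree $S$ dominates $T$ if and only if its vertex stabilizers are elliptic in $T$.
Given an orbit of edges $e$ of $T$, let $T_e$ be the splitting obtained by collapsing all the other orbits.
Translation lengths satisfy $\ell_T=\sum_e\ell_{T_e}$. By Serre's lemma, a finitely generated subgroup is therefore
elliptic in $T$ if and only if it is elliptic in every $T_e$.
If the edge stabilizers of a tree are finitely generated, so are its vertex stabilizers.
In particular, there are only countably many such trees.

We fix a non-principal ultrafilter on $\mathbb{N}$, and ``almost every $n$'' refers to it.
Consider trees $T_n$, vertices $x_n\in T_n$ and numbers $\mu_n>0$ such that $d(x_n,gx_n)/\mu_n$ is bounded for each $g\in G$.
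The ultralimit of $(T_n,d/\mu_n,x_n)$ is an $\bbR$-tree with an action of $G$, and its length function is $\lim \ell_{T_n}/\mu_n$.
If $\mu_n=1$, it is a simplicial tree, possibly not minimal, whose edges are represented by sequences of edges.

\subsection{Admissible families}

From here to the end of section \ref{sec_finite}, $G$ is a torsion-free hyperbolic group with a fixed finite generating set.
We write $d$ for the word metric, $(\cdot|\cdot)$ for the Gromov product, $\delta$ for the hyperbolicity constant,
and $\|g\|$ for the length of a shortest conjugate of $g$. Abelian subgroups of $G$ are cyclic.

Given a non-trivial quasiconvex subgroup $H$, let $Y(H)\subset G$ be the set of vertices lying on a geodesic
joining two points of its limit set. This set is quasiconvex with a constant depending only on $\delta$,
it consists of finitely many $H$-orbits, and $Y(uHu\m)=uY(H)$.

\begin{fact}\label{fact_cosets}
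If $H$ is quasiconvex and $g\neq1$, then $g$ fixes only finitely many points of $G/H$.
In particular, a non-trivial quasiconvex subgroup has finite index in its normalizer.
\end{fact}

\begin{proof}
Let $z$ be a vertex on a geodesic joining the two fixed points of $g$ at infinity. If $g$ fixes $uH$, then $H\ne 1$ and $u\m z\in Y(H)$.
This leaves finitely many possibilities for $Hu\m$.
\end{proof}

\begin{dfn}[Admissible family]\label{dfn_adm}
A family $\cala$ of finitely generated subgroups of $G$ is \emph{admissible} if it is invariant under $\Aut(G)$,
stable under taking free factors, and if
\begin{enumerate}
\item the number of factors (cyclic or one-ended) in the Grushko decomposition of a member of $\cala$ is bounded;
\item the one-ended members of $\cala$ fall into finitely many conjugacy classes;
\item every proper free factor of a member of $\cala$ is quasiconvex.
\end{enumerate}
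We denote by $\cala_{qc}$ the set of quasiconvex members of $\cala$.
An \emph{$\cala$-tree} is a tree whose edge stabilizers belong to $\cala$.
\end{dfn}

\paragraph{Example 1: bounded rank.} Assume that all $(r-1)$-generator subgroups of $G$ are quasiconvex. This always holds for $r=2$.
Then the $r$-generator subgroups form an admissible family. Conditions 1 and 3 follow from Grushko's theorem.
Condition 2 is \cite[Corollary 1.4]{KW}, and is due to Delzant for $r=2$ \cite{Del91}.

\paragraph{Example 2: fixed isomorphism type.} Given a finitely generated group $H$, the quasiconvex subgroups isomorphic to a free factor of $H$
form an admissible family. Indeed, quasiconvex subgroups are finitely presented, their free factors are quasiconvex,
and $G$ has finitely many conjugacy classes of subgroups isomorphic to a given
finitely presented one-ended group \cite{RS94,Del95}.

\subsection{Results from JSJ theory}

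The first statement holds for any finitely presented group. It rests on Dunwoody's accessibility \cite{Dun}.

\begin{thm}[{see \cite[Section 2]{GL}}]\label{thm_GL}\mbox{}
\begin{enumerate}
\item Every tree $T$ is dominated by a tree whose edge stabilizers are finitely generated and fix edges of $T$.
\item If the edge stabilizers of $S''$ are elliptic in $S'$, there is a tree dominating both,
each edge stabilizer of which fixes an edge of $S'$ or of $S''$.
\item Let $\cale$ be a finite union of conjugacy classes of finitely generated subgroups. Consider the trees
in which the members of $\cale$ are elliptic, and whose edge stabilizers are contained in members of $\cale$.
One of these trees dominates all the others.
\end{enumerate}
\end{thm}

Assertion 3 is the existence of a relative JSJ tree, in a case where all trees under consideration are universally elliptic.

Say that an element or a subgroup of $G$ is \emph{rigid} if it is elliptic in every tree with cyclic edge stabilizers.

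\begin{thm}[\cite{Sela_JSJ,RS97,GL}]\label{thm_JSJ}
If $G$ is one-ended, it is the fundamental group of a finite graph of groups with rigid infinite cyclic edge groups,
in which each vertex group is either rigid and finitely presented, or the fundamental group of a compact surface.
In the second case, up to conjugacy, each incident edge group lies in a boundary subgroup, and each boundary subgroup
contains an incident edge group.
\end{thm}

\begin{thm}[\cite{Gui98}]\label{thm_approx}
The length function of a minimal action of $G$ on an $\bbR$-tree with cyclic arc stabilizers is a limit of
length functions of actions on simplicial metric trees with cyclic edge stabilizers.
\end{thm}

In particular, rigid elements are elliptic in every $\bbR$-tree with cyclic arc stabilizers.
Finally, recall that $\Out(G)$ is finite if $G$ has no cyclic splitting \cite{Pau,BF95}.

\section{Short elements in edge groups}\label{sec_short}

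We fix an admissible family $\cala$. The goal of this section is to show that the short elements of a member of $\cala$
are confined to free factors taken from a finite list.

\begin{prop}\label{prop_thick}
Let $C_n$ be a sequence of pairwise non-conjugate members of $\cala$. After passing to a subsequence, there are
non-trivial quasiconvex subgroups $H_1,\dots,H_k$ of $G$ (with $k\geq 0$) and decompositions
\begin{equation}\label{eq_dec}
C_n=H_{n,1}*\dots*H_{n,k}*L_n,
\end{equation}
where $H_{n,i}$ is conjugate to $H_i$ in $G$ and $L_n$ is free of constant rank $s$, such that
\begin{enumerate}
\item for every $R$ and all large $n$, each $c\in C_n\setminus\{1\}$ with $\|c\|\leq R$ is conjugate in $C_n$ into some $H_{n,i}$;
\item $C_n$ is quasiconvex for all large $n$.
\end{enumerate}
\end{prop}

\begin{cor}\label{cor_thick}\mbox{}
\begin{enumerate}
\item $\cala\setminus\cala_{qc}$ consists of finitely many conjugacy classes.
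\item For each $g\neq1$, there is a number $N(g)$ such that $g$ fixes at most $N(g)$ edges of each orbit in any $\cala_{qc}$-tree.
\item If $C_n\in\cala_{qc}$, the group $D=\{g\mid g\in C_n \text{ for almost every }n\}$ belongs to $\cala_{qc}$.
\end{enumerate}
\end{cor}

\begin{proof}[Proof of the corollary]
The first assertion is clear from the proposition. For the other two, note that every sequence in $\cala_{qc}$ has a subsequence
with decompositions \eqref{eq_dec} satisfying conclusion 1: if infinitely many terms are conjugate, take $H_{n,1}=C_n$
(or $k=0$ if they are trivial).

Assume that the number of fixed points of $g$ in $G/C_n$ goes to infinity, with $C_n\in\cala_{qc}$, and pass to such a subsequence.
If $g$ fixes $uC_n$, then $u\m gu$ is an element of $C_n$ with $\|u\m gu\|=\|g\|$. For large $n$, we can thus choose $u$ in its coset so that
$g$ fixes some $uH_{n,i}$. The number of fixed points of $g$ in $G/C_n$ is then at most the total number of its fixed points
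in the sets $G/H_i$. This is finite by Fact \ref{fact_cosets}, a contradiction. Assertion 2 follows.

For assertion 3, since $G$ is countable, we can pass to a subsequence so that each element of $D$ lies in $C_n$ for all large $n$,
and each other element lies in only finitely many $C_n$. Extract again to get decompositions as above, and call \emph{factor} a $C_n$-conjugate of some $H_{n,i}$.
We may assume that $D$ contains some $g\neq 1$. For large $n$, $g$ lies in a factor.
By Fact \ref{fact_cosets}, we may assume that this factor is a group $H$ independent of $n$, so $H\subset D$.
If $g'\in D\setminus H$, then for large $n$, $g'$ lies in another factor. Then $gg'$ lies in no factor, which contradicts conclusion 1.
Thus $D=H$, and $H\in\cala_{qc}$ because it is a quasiconvex free factor of $C_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_thick}]
Consider all subsequences and all decompositions \eqref{eq_dec} in which $H_{n,i}$ is conjugate to a fixed non-trivial group $H_i$ and $L_n$ is free of constant rank $s$.
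Grushko decompositions provide one. We choose one for which $2s+k$ is minimal.
Since the groups $C_n$ are pairwise non-conjugate, $H_{n,i}$ is a proper free factor for large $n$, so $H_i$ is quasiconvex.
In what follows, $O(1)$ denotes a quantity bounded independently of $n$.

\paragraph{Step 1: carriers of least volume.}
Let $S$ be a cocompact $C_n$-tree, not necessarily minimal, with trivial edge stabilizers, and whose non-trivial vertex stabilizers are
the $C_n$-conjugates of the $H_{n,i}$. We make it into a \emph{carrier} by the following equivariant choices.
To a vertex $v$ with stabilizer $H\neq1$, we assign the set $Y_v=Y(H)$. To any other vertex, we assign a one-point set $Y_v\subset G$.
To an oriented edge $\eps$ with origin $v$, we assign a point $p(\eps)\in Y_v$.
The length of $\eps$ is $|\eps|=d(p(\eps),p(\bar\eps))$. The \emph{volume} of the carrier is the sum of the lengths of the
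non-oriented edges of $S/C_n$.

Let $S_n$ be a carrier of least volume. In the quotient graph, one can remove vertices of valence $1$ or $2$ with trivial group
without increasing the volume, unless the graph is a single loop. We can therefore assume that $S_n/C_n$ has a bounded number of edges.
After extraction, this graph is independent of $n$, and the length of each edge either is bounded or goes to infinity.
Let $S'_n$ be obtained by collapsing the edges of bounded length.

We claim that the vertex stabilizers of the trees $S'_n$ fall into finitely many conjugacy classes of $G$.
Let $Z\subset S_n$ be the preimage of a vertex, and $C'$ its stabilizer. Make the disjoint union of the sets $Y_v$, $v\in Z$, into a graph
by joining $p(\eps)$ to $p(\bar\eps)$ for each edge $\eps$ of $Z$, and by joining points of the same $Y_v$ which are within a fixed distance.
If this distance is large enough in terms of $\delta$, the graph is connected. It has a bounded number of $C'$-orbits of vertices, and
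adjacent vertices are at bounded distance in $G$. Thus $C'$ is conjugate to a group generated by elements of bounded length, as claimed.

In particular, $S'_n$ is not a point for large $n$, and after extraction it defines a new decomposition of the form \eqref{eq_dec}.
Collapsing a connected subgraph with first Betti number $b$ containing $j$ vertices with non-trivial group, where $(b,j)\neq(0,0)$, changes
$2s+k$ by $1-2b-j$. By minimality, each collapsed component of the quotient graph is therefore a tree containing at most one vertex with non-trivial group.
So $S'_n$ has the same non-trivial vertex stabilizers as $S_n$, and it becomes a carrier after moving each point $p(\eps)$ by a bounded amount.
Its volume is minimal up to $O(1)$, and the lengths of all its edges go to infinity.
We choose geodesics $[p(\eps),p(\bar\eps)]$ equivariantly.

\paragraph{Step 2: cancellation is bounded.}
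Let $\eps\neq\eps'$ be oriented edges of $S'_n$ with the same origin $v$.
Write $p=p(\eps)$, $q=p(\bar\eps)$, $p'=p(\eps')$ and $q'=p(\bar\eps')$. We claim that, uniformly in $\eps,\eps'$,
\begin{equation}\label{eq_cancel}
d(q,q')\geq d(q,p)+d(p,p')+d(p',q')-O(1).
\end{equation}

One can replace $p$ by any other point of $Y_v$, so $d(q,Y_v)\geq d(q,p)-O(1)$ by almost minimality.
As $Y_v$ is quasiconvex, $(q|p')_p=O(1)$, and similarly $(q'|p)_{p'}=O(1)$.
By hyperbolicity, this gives \eqref{eq_cancel} as soon as $d(p,p')$ is larger than some constant.
So if the claim fails, there is a subsequence along which $d(p,p')=O(1)$ and $(q|q')_p\to\infty$.
Fix a large integer $t$, and let $z\in[p,q]$ and $z'\in[p',q']$ be at distance $t$ from $p$ and $p'$ respectively.
There is a constant $K$, independent of $t$, such that $d(z,z')\leq K$ for all large $n$.

Assume first that $\eps'=h\eps$ with $h\in C_n$. Then $h\neq1$ fixes $v$, and $z'=hz$.
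The element $z\m hz$ has length at most $K$. Hence the distance from $z$ to a geodesic joining the fixed points of $h$
is bounded in terms of $K$. The vertices of this geodesic lie in $Y_v$, whereas $d(z,Y_v)\geq t-O(1)$. This is absurd for large $t$.

Assume now that $\eps'$ is not in the orbit of $\eps$. Add a new edge from $v$ to a new vertex $u$ with trivial stabilizer,
attach $\eps$ and $\eps'$ to $u$ instead of $v$, and do this equivariantly.
Set $Y_u=\{z\}$, and assign the point $p$ to the new edge at $v$. The new edge has length $t$.
The total length of the old edges of the quotient decreases by at least $2t-K$; this also holds if $\eps'$ is in the orbit of $\bar\eps$,
in which case one edge is shortened at both ends. For large $t$, this contradicts almost minimality.

\paragraph{Step 3: conclusion.}
Consider a reduced edge path $(\eps_i)$ in $S'_n$, and let $m_i$ be the midpoint of $[p(\eps_i),p(\bar\eps_i)]$.
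By \eqref{eq_cancel}, the numbers
$$d(m_i,m_{i+1}),\qquad (m_{i-1}|p(\eps_i))_{m_i},\qquad (m_{i+1}|p(\bar\eps_i))_{m_i}$$
are at least $|\eps_i|/2-O(1)$. Since $(p(\eps_i)|p(\bar\eps_i))_{m_i}=0$, hyperbolicity gives $(m_{i-1}|m_{i+1})_{m_i}\leq2\delta$ for large $n$.
By the local-to-global principle, the broken geodesic through the points $m_i$ is a quasigeodesic with uniform constants.

An element $c\neq1$ of $C_n$ which is not conjugate into any $H_{n,i}$ has an axis in $S'_n$.
It translates the corresponding quasigeodesic by at least one piece, and the lengths of the pieces go to infinity uniformly.
This proves conclusion 1.
Moreover, these quasigeodesics stay at bounded distance from the union of the sets $Y_v$ and of the chosen geodesics,
on which $C_n$ acts cocompactly. Since any two points of the orbit of a midpoint are joined by one of them, $C_n$ is quasiconvex.
\end{proof}

\section{Bounding translation lengths}\label{sec_lengths}

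In this section, $G$ is one-ended. Given an orbit of edges $e$ in a tree, we denote by $d_e(x,y)$ the number of edges of $[x,y]$ lying in $e$.

\begin{prop}\label{prop_bound}
There is a constant $K$ with the following property. For every $\cala_{qc}$-tree $T$, there are $\alpha\in\Aut(G)$ and a vertex
$x\in\alpha\cdot T$ such that $d_e(x,sx)\leq K$ for every generator $s$ of $G$ and every orbit of edges $e$.
\end{prop}

We do not bound the number of orbits of edges, and it matters that one automorphism works for all of them.
The proposition will follow from an estimate in terms of rigid elements.

\begin{lem}\label{lem_bound}
There are a constant $K$ and rigid elements $g_1,\dots,g_m$ with the following property.
For every $\cala_{qc}$-tree $T$, there are an automorphism $\alpha$ preserving the conjugacy class of each $g_j$, and a vertex
$x\in\alpha\cdot T$, such that for every generator $s$ and every orbit of edges $e$,
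$$d_e(x,sx)\leq K(1+\lambda(T_e)),\qquad\text{where }\lambda(T_e)=\sum_j\ell_{T_e}(g_j).$$
\end{lem}

\begin{proof}[Proof of the proposition from the lemma]
It is enough to bound $\lambda$ on the set of splittings over members of $\cala_{qc}$.
Assume that $T_n$ is a sequence of such splittings with $\lambda_n=\lambda(T_n)\to\infty$.
Twist $T_n$ by the automorphism given by the lemma; this does not change $\lambda_n$.
We can then form the ultralimit $T_\infty$ of the trees $T_n$ rescaled by $\lambda_n$, and $\sum_j\ell_{T_\infty}(g_j)=1$.

Assume that $g,h$ fix a non-degenerate arc of $T_\infty$. This arc is the limit of segments $I_n\subset T_n$ of length comparable to $\lambda_n$,
whose endpoints are moved by $o(\lambda_n)$ under $g$ and $h$. On the middle half of $I_n$, both elements act as translations of amplitude $o(\lambda_n)$.
So $[g,h]$ fixes the middle third of $I_n$ for almost every $n$. By Corollary \ref{cor_thick}, $[g,h]=1$.
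Thus $T_\infty$ has cyclic arc stabilizers. By Theorem \ref{thm_approx}, every $g_j$ is elliptic in $T_\infty$, a contradiction.
\end{proof}

We will use the following form of the change of coordinates principle on surfaces.

\begin{fact}\label{fact_surface}
Let $\Sigma$ be a compact triangulated surface. There is a constant $K_0$ such that for every properly embedded two-sided compact $1$-manifold
$\tau\subset\Sigma$ avoiding the vertices, there is a homeomorphism $h$, equal to the identity on $\partial\Sigma$, such that $h(\tau)$ avoids the vertices and
\begin{itemize}
\item each arc of $h(\tau)$ meets the $1$-skeleton in at most $K_0$ points;
\item the null-homotopic circles of $h(\tau)$ miss the $1$-skeleton;
\item the other circles lie in a union of disjoint annuli which meets the $1$-skeleton in at most $K_0$ intervals.
\end{itemize}
\end{fact}

\begin{proof}
Forget for a moment the null-homotopic circles and the boundary-parallel arcs.
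The remaining components fall into a bounded number of parallelism classes.
By the classification of surfaces, there are finitely many systems of pairwise non-parallel such arcs and circles up to homeomorphism.
This is still true up to homeomorphisms preserving each component of $\partial\Sigma$ and its orientation.
So such a homeomorphism takes the remaining components to parallel copies of the members of one of finitely many model systems.

On each boundary circle, this homeomorphism is isotopic to the identity by an isotopy moving each point by less than a full turn.
Correcting it accordingly in a thin collar adds a bounded number of intersection points to each arc.
Finally, shrink the discs bounded by null-homotopic circles into triangles, and push each boundary-parallel arc close to the boundary,
inside the half-disc that it cuts off.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_bound}]
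Theorem \ref{thm_JSJ} gives a finite complex $X$ with $\pi_1(X)=G$, obtained by attaching a compact surface $\Sigma$ to a complex $X_0$ along $\partial\Sigma$.
The components of $X_0$ are presentation complexes for the rigid vertex groups, and one circle for each boundary component of a surface vertex group.
The components of $\Sigma$ are the surfaces of the decomposition, and one annulus for each edge. Either $X_0$ or $\Sigma$ may be empty.
The components of $\Sigma$ are $\pi_1$-injective, and those of $X_0$ carry rigid subgroups.
We triangulate $\Sigma$ so that each boundary edge is attached along an edge path,
and we represent each generator of $G$ by an edge loop at a base vertex.

For each component $v$ of $X_0$, choose a lift $\tilde v$ of its vertex to the universal cover $\tilde X$.
Let $B_v\subset G$ be the finite set of elements corresponding to the oriented edges of this component.
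The list $g_1,\dots,g_m$ consists of the elements $b$ and of the products $bb'$, for all $v$ and all $b,b'\in B_v$.

\paragraph{Step 1: mapping $X_0$ to the tree.}
For $b\in B_v$, let $A_b\subset T$ be its axis or its fixed subtree. Let $J$ be the union of the bridges between those sets $A_b$ which are disjoint.
After collapsing the edges of $J$, the images of the sets $A_b$ meet pairwise, so they have a common vertex. Lift it to a vertex $x_v\in T$.
For each $b$, all the edges between $x_v$ and $A_b$ lie in $J$.
If $A_b$ and $A_{b'}$ are disjoint, $\ell_{T_e}(bb')$ is at least twice the number of edges of $e$ in their bridge. Hence, for every orbit $e$,
$$d_e(x_v,bx_v)=\ell_{T_e}(b)+2d_e(x_v,A_b)\leq\lambda(T_e).$$
We define an equivariant map $f$ on the preimage of $X_0$ in $\tilde X$ by sending $\tilde v$ to $x_v$, sending edges to geodesics,
and extending to the $2$-cells.

\paragraph{Step 2: mapping $\Sigma$ to the tree.}
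Extend $f$ equivariantly to $\tilde X$, sending the remaining vertices to vertices and the remaining edges to geodesics,
so that the preimage of the midpoints of the edges of $T$ meets each triangle in disjoint arcs.
This preimage defines a two-sided $1$-manifold $\tau\subset\Sigma$. Each component is labelled by an orbit of edges.
By step 1, the number of arcs labelled $e$ is at most a constant times $\lambda(T_e)$.

Let $h$ be given by Fact \ref{fact_surface}, and extend it to $X$ by the identity. A lift $\tilde h$ satisfies $\tilde h(gz)=\alpha(g)\tilde h(z)$
for an automorphism $\alpha$ which preserves the conjugacy class of each $g_j$.
The map $f'=f\circ\tilde h\m:\tilde X\to\alpha\cdot T$ is equivariant, and it defines the $1$-manifold $h(\tau)$.

\paragraph{Step 3: counting.}
Fix an edge $I$ of $\tilde X$. We count the distinct edges of $e$ whose midpoint lies in $f'(I)$.
If $I$ lies above $X_0$, there are at most $\lambda(T_e)$ of them. Otherwise, the arcs of $h(\tau)$ account for at most a constant times $\lambda(T_e)$.
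The circles meet $I$ in at most $K_0$ intervals, each contained in a lift of one of the annuli.
Such a lift is invariant under an element $\gamma\neq1$ representing the core of the annulus.
Since this core crosses the $1$-skeleton at most $K_0$ times, $\gamma$ belongs to a finite set of conjugacy classes independent of $T$.
Each lifted circle in this lifted annulus is $\gamma$-invariant, so it maps to the midpoint of an edge fixed by $\gamma$.
By Corollary \ref{cor_thick}, at most $N(\gamma)$ such edges lie in $e$.

The count is therefore at most a constant times $1+\lambda(T_e)$.
Let $x$ be the vertex closest to the image under $f'$ of the base point of $\tilde X$.
The midpoint of each edge of $[x,sx]$ lies in the image of the lifted loop representing $s$, and the lemma follows.
\end{proof}

\section{Finiteness of splittings}\label{sec_finite}

\subsection{Finitely many dominating trees}

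\begin{thm}\label{thm_dom}
Let $G$ be a torsion-free hyperbolic group and $\cala$ an admissible family.
There are finitely many trees $S_1,\dots,S_k$ such that every tree with edge stabilizers in $\cala$
is dominated by $\alpha\cdot S_i$ for some $i$ and some $\alpha\in\Aut(G)$.

The edge stabilizers of $S_i$ are finitely generated subgroups of members of $\cala$.
They belong to $\cala$ if all members of $\cala$ are quasiconvex.
\end{thm}

The main point is the following compactness statement.

\begin{lem}\label{lem_compact}
Let $T_n$ be $\cala_{qc}$-trees with vertices $x_n$ such that $d_e(x_n,sx_n)\leq K$ for all $n$, all generators $s$ and all orbits of edges $e$.
Then some $\cala_{qc}$-tree $S$ dominates infinitely many $T_n$.
Moreover, every finitely generated subgroup which is elliptic in all $T_n$ is elliptic in $S$.
\end{lem}

\begin{proof}[Proof of the theorem from the lemma]
First assume that $G$ is one-ended. The trees whose edge stabilizers are as in the second paragraph of the theorem form a countable set
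$\{S_1,S_2,\dots\}$. If the theorem fails, there is for each $n$ an $\cala$-tree $T_n$ which is dominated by no $\alpha\cdot S_i$ with $i\leq n$.
To get a contradiction, it suffices to find one $S_i$ dominating infinitely many $T_n$, and we are free to twist each $T_n$ by an automorphism.

Let $T'_n$ be obtained from $T_n$ by collapsing the edges whose stabilizer is not quasiconvex, and $T''_n$ by collapsing the other ones.
By Proposition \ref{prop_bound}, we can assume that the trees $T'_n$ satisfy the hypothesis of the lemma.
By Corollary \ref{cor_thick}, we can assume that the set $\cale$ of edge stabilizers of $T''_n$ is independent of $n$; it is a finite union of conjugacy classes.
The lemma gives an $\cala_{qc}$-tree $S'$ dominating infinitely many $T'_n$, in which the members of $\cale$ are elliptic.
If $\cale$ is empty, we are done.

Otherwise, assertion 3 of Theorem \ref{thm_GL} gives a tree $S''$ dominating all $T''_n$, whose edge stabilizers are contained in members of $\cale$.
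They are elliptic in $S'$. By assertions 2 and 1, some $S_i$ dominates both $S'$ and $S''$.
Its vertex stabilizers are finitely generated, and for infinitely many $n$ they are elliptic in both $T'_n$ and $T''_n$, hence in $T_n$.

In general, let $G=G_1*\dots*G_p*L$ be a Grushko decomposition, with $G_j$ one-ended and $L$ free.
The group $G_j$ is quasiconvex and malnormal, and its automorphisms extend to $G$.
So the members of $\cala$ contained in $G_j$ form an admissible family $\cala_j$ of $G_j$.
By Kurosh's theorem, $C\cap G_j$ is a free factor of $C$ for every $C\in\cala$.
Thus a minimal $G_j$-subtree of an $\cala$-tree $T$ is an $\cala_j$-tree, and it is dominated by some $\alpha_j\cdot S^{(j)}$,
where $\alpha_j\in\Aut(G_j)$ and $S^{(j)}$ belongs to a finite list.
For each tuple $(S^{(j)})_j$, refine the Grushko decomposition by the trees $S^{(j)}$. This gives finitely many trees $S$.
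If $\alpha$ extends the automorphisms $\alpha_j$, then $\alpha\cdot S$ dominates $T$.
\end{proof}

\begin{proof}[Proof of the lemma]
We can assume that no $T_n$ is a point.
Call \emph{thread} a sequence $\mathbf{e}=(e_n)$, where $e_n$ is an orbit of edges of $T_n$.
Given a finite set $P$ of threads, let $T_n(P)$ be obtained from $T_n$ by collapsing all the orbits not selected by $P$.
In this tree, the generators move the image of $x_n$ by at most $K\,\#P$. So the trees $T_n(P)$ have an ultralimit without rescaling.
Let $U(P)$ be a minimal invariant subtree of this ultralimit.

By assertion 3 of Corollary \ref{cor_thick}, $U(P)$ is an $\cala_{qc}$-tree. In particular, its vertex stabilizers are finitely generated.
Each of them therefore fixes a vertex of $T_n(P)$ for almost every $n$.
As there are finitely many orbits of vertices, $U(P)$ dominates $T_n(P)$ for almost every $n$.
Note also that $U(P)$ dominates $U(\{\mathbf{e}\})$ for $\mathbf{e}\in P$, since collapse maps pass to the limit.

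There are only countably many trees of the form $U(\{\mathbf{e}\})$. List them, possibly with repetitions, as $U_i=U(\{\mathbf{e}^i\})$, $i\geq1$.
Let $k_n$ be the largest integer $k\in[0,n]$ such that some splitting $(T_n)_{e}$ is dominated by none of $U_1,\dots,U_k$,
and let $e_n$ be a corresponding orbit. The tree associated to the thread $(e_n)$ is some $U_j$, and it dominates $(T_n)_{e_n}$ for almost every $n$.
Thus $k_n<j$ for almost every $n$. If moreover $n\geq j$, this says that every splitting $(T_n)_e$ is dominated by one of $U_1,\dots,U_j$.

Let $S=U(\{\mathbf{e}^1,\dots,\mathbf{e}^j\})$. For almost every $n$, its vertex stabilizers are elliptic in every $(T_n)_e$, so $S$ dominates $T_n$.
Finally, an element which is elliptic in all $T_n$ has translation length zero in $S$. The last assertion follows by Serre's lemma.
\end{proof}

\subsection{Unfolded splittings}

The following corollary contains the first half of the Main Theorem.

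\begin{cor}\label{cor_unfolded}
Let $G$ be a torsion-free hyperbolic group. Up to the action of $\Aut(G)$, there are only finitely many unfolded splittings of $G$
\begin{itemize}
\item over subgroups isomorphic to $F_2$;
\item over quasiconvex subgroups isomorphic to a given non-trivial group.
\end{itemize}
If $G$ has no cyclic splitting, there are only finitely many such splittings.
\end{cor}

\begin{proof}
We first check that each edge group $C$ under consideration has finite index in its normalizer $N_G(C)$.
If $C$ is quasiconvex, this is Fact \ref{fact_cosets}. If $C=\grp{a,b}\simeq F_2$, its centralizer is trivial, so $N_G(C)/C$ embeds in $\Out(F_2)=GL_2(\bbZ)$.
If it is infinite, it contains an element of infinite order and determinant $1$.
By Nielsen's theorem, this element is represented by some $u\in N_G(C)$ commuting with $[a,b]$.
Then $\grp{u,[a,b]}\simeq\bbZ^2$, which is impossible.

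By Theorem \ref{thm_dom} and Examples 1 and 2, it is now enough to prove that a given tree $S$ dominates only finitely many of these splittings.
Let $T$ be one of them, let $\eps$ be an edge of $T$ with stabilizer $C$, and let $f:S\to T$ be an equivariant map sending vertices to vertices and edges to geodesics.
The map $f$ is onto. If the image of an edge of $S$ contains $\eps$, its stabilizer is contained in $C$. It is equal to $C$ because $T$ is unfolded.
So $C$ is an edge stabilizer of $S$, and we may assume that it belongs to a fixed finite set.

The set $E$ of edges of $S$ whose stabilizer equals $C$ is a finite union of $N_G(C)$-orbits, hence is finite.
Let $P$ be the set of vertices of $S$ mapped to a given side of $\eps$. It is the vertex set of a union of components of $S\setminus E$,
so there are finitely many possibilities for $P$. Fix a vertex $x\in S$. The distance between $f(x)$ and $gf(x)$ is the number of cosets $uC$ such that
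$uP$ contains exactly one of $x$ and $gx$. Since $T$ is the convex hull of the orbit of $f(x)$, it is determined by $(C,P)$.

The last assertion follows from the finiteness of $\Out(G)$.
\end{proof}

\section{When does finiteness fail?}\label{sec_fail}

Both examples imitate the spinning of a surface around a torus.
The role of the torus is played by the mapping torus of an injective endomorphism of $F_2$. This group is not small,
and the spinning is not induced by an automorphism.

\subsection{A finitely presented group}

We prove here the second half of the Main Theorem.

\begin{thm}\label{thm_fp}
There is a finitely presented torsion-free group $G$ with no splitting over a small subgroup, having unfolded splittings $T_m$
over subgroups $C_m\simeq F_2$ ($m\geq1$), such that no automorphism of $G$ sends $C_k$ to $C_m$ for $k\neq m$.
\end{thm}

Let $\Lambda$ be a torsion-free subgroup of finite index in $SL_3(\bbZ)$. It is finitely presented and contains $F_2$.
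By property (T), it has finite abelianization and it fixes a point whenever it acts on a tree. Define
$$V=\grp{a_0,a_1,p,q\mid a_0^2=a_1^2}\times\Lambda,\qquad W=\grp{b_0,b_1,u\mid ub_0u\m=b_0\m}\times\Lambda.$$
Let $E$ be the free group on $x,y$, and $\theta$ the automorphism $x\mapsto x$, $y\mapsto yx$. We embed $E$ in $V$ and in $W$ by
$$x=a_0^2,\quad y=[p,q]\quad\text{in }V,\qquad\qquad x=b_0^{-2}b_1^2,\quad y=b_0^2\quad\text{in }W.$$
For $i=0,1$, the groups $A_i=\grp{a_i,y}\subset V$ and $B_i=\grp{b_i,x}\subset W$ are free of rank $2$ and contain $E$.
The isomorphisms
$$A_0\to A_1:\ a_0\mapsto a_1,\ y\mapsto yx,\qquad\qquad B_0\to B_1:\ b_0\mapsto b_1,\ x\mapsto x$$
both restrict to $\theta$ on $E$. We set
$$G=\grp{V*_EW,\ t\mid txt\m=x,\ \ tyt\m=yx,\ \ ta_0t\m=a_1,\ \ tb_0t\m=b_1},$$
and we write $a_i=t^ia_0t^{-i}$ and $b_i=t^ib_0t^{-i}$ for all $i\in\bbZ$.

Replace the generators of $W$ by those of $W_m=t^mWt^{-m}$ in this presentation.
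It becomes the presentation of an HNN extension of the amalgam $H_m=V*_EW_m$, in which the copy of $g\in E$ lying in $W_m$ is identified with $\theta^m(g)\in V$.
The stable letter $t$ conjugates
$$C_m=A_0*_Et^mB_0t^{-m}\qquad\text{to}\qquad C'_m=A_1*_Et^mB_1t^{-m}.$$
Let $T_m$ be the Bass--Serre tree of this HNN extension. The group
$$C_m=\grp{a_0,y,b_m\mid b_m^2=ya_0^{2m}}$$
is free with basis $a_0,b_m$. The group $G$ is finitely presented and torsion-free.

We will use the morphism $\pi$ from $G$ onto the wreath product $(\bbZ/2)^2\wr\bbZ$ which kills $p$, $q$, $u$ and both copies of $\Lambda$,
sends $t$ to the shift, and sends the elements $a_i,b_i$ to the standard basis $\bar a_i,\bar b_i$ of the base group. It kills $E$.
Since the base group is abelian,
\begin{equation}\label{eq_lamp}
\text{every conjugate of $C_m$ is mapped by $\pi$ onto $\grp{\bar a_i,\bar b_{i+m}}$ for some $i$.}
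\end{equation}

\begin{lem}\label{lem_unique}
Let $T$ be a splitting of $G$ over a subgroup $C\subset C_m$. Then $C=C_m$, and $T_m$ dominates $T$.
\end{lem}

\begin{proof}[Proof of the theorem from the lemma]
Consider an action of $G$ on a tree with small edge stabilizers. Each copy of $\Lambda$ fixes a unique vertex, and is normal in $V$ or $W$.
So $V$ and $W$ are elliptic. The group $E$ also fixes a unique vertex. This vertex is fixed by $V$, by $W$, and by $t$ which normalizes $E$.
Thus $G$ has no small splitting.

The lemma says that $T_m$ is unfolded. Assume that $\alpha(C_k)=C_m$. By the lemma, $T_m$ and $\alpha\cdot T_k$ dominate each other.
Since their vertex stabilizers fix no edge, they have the same vertex stabilizers, and $H_k\simeq H_m$.
In the abelianization of $H_m$, the relations between $a_0,a_1,p,q$ and the generators $b_0,b_1,u$ of the copy of $W$ are
$$2a_0=2a_1,\qquad 2b_0=0,\qquad 2b_1-2b_0=2a_0,\qquad 2b_0=2ma_0.$$
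Hence $H_m^{ab}\simeq\bbZ^3\times\bbZ/2m\times(\bbZ/2)^3\times(\Lambda^{ab})^2$, and $k=m$.
\end{proof}

\begin{fact}\label{fact_one_edge}
$C_m$ fixes only one edge of $T_m$.
\end{fact}

\begin{proof}
Let $o$ be the vertex with stabilizer $H_m$. The edges at $o$ correspond to the cosets $hC_m$ and $hC'_m$, $h\in H_m$.
If the fact is false, then $C_m$ or $C'_m$ fixes two edges at $o$. Say it is $C_m$, the other case being identical.
The group $C_m$ is not conjugate in $H_m$ into $C'_m$, as one sees by applying $\pi$.
So it suffices to prove that $C_m\subset hC_mh\m$ implies $h\in C_m$, for $h\in H_m$.

Let $J$ be the Bass--Serre tree of $V*_EW_m$, and $\eps=[v,w]$ its base edge. The set $C_m\eps$ is a subtree.
Since $\pi$ kills $E$ but neither $a_0$ nor $b_m$, the only fixed point of $a_0$ in $J$ is $v$, and the only fixed point of $b_m$ is $w$.
Both elements preserve the subtree $hC_m\eps$, so this subtree contains $\eps$. Thus $hc\in E$ for some $c\in C_m$, and $h\in C_m$.
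\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_unique}]
The group $\Lambda$ is not free, so its copies fix no edge of $T$. As above, $V$ and $W$ fix unique vertices $v$ and $w$.
The element $a_i$ fixes the segment $I_i=[t^{i-1}v,t^iv]$, and $b_j$ fixes the segment $J_j=[t^{j-1}w,t^jw]$.
By \eqref{eq_lamp}, no edge is fixed by both $a_0$ and $a_1$, so $I_0\cap I_1=\{v\}$.
This means that $v$ is fixed by $t$, or lies on its axis. The same holds for $w$.

If $t$ is elliptic, it fixes $[v,w]$. It fixes no edge by \eqref{eq_lamp}, so $v=w$ is fixed by $G$, which is absurd.
Thus $t$ is hyperbolic, and its axis is tiled by the segments $I_i$, and also by the segments $J_j$.
By \eqref{eq_lamp}, $I_i$ and $J_j$ have no common edge unless $j=i+m$. Therefore $I_0=J_m$, and $v=t^mw$.
It follows that $H_m$ fixes $v$, so $T_m$ dominates $T$.

Moreover, $C_m$ fixes $I_0$. Hence $C_m\subset gCg\m\subset gC_mg\m$ for some $g\in G$.
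By Fact \ref{fact_one_edge}, $g\in C_m$, and $C=C_m$.
\end{proof}

\subsection{A hyperbolic group}

\begin{thm}\label{thm_three}
There is a torsion-free hyperbolic group with no cyclic splitting having infinitely many splittings over free groups
of rank $3$, no two of which are dominated by a common tree.
\end{thm}

Since the outer automorphism group of such a group is finite, the conclusion of Theorem \ref{thm_dom} fails for the family of free subgroups of rank at most $3$.

\begin{proof}
Let $F$ be the free group on $x,y,b$, and let $\psi$ be the endomorphism
$$x\mapsto xy^3x,\qquad y\mapsto yx^3y,\qquad b\mapsto bxb\m yb.$$
Its restriction to $\grp{x,y}$ appears as an example in \cite{KW}. The image of each letter begins and ends with this letter.
So $\psi$ maps reduced words to reduced words, is injective, and multiplies cyclically reduced lengths by $5$.
Let $G=\grp{F,t\mid tgt\m=\psi(g),\ g\in F}$. It is torsion-free.
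Let $\chi_n:G\to\bbZ$ send $x,y$ to $0$, $t$ to $1$, and $b$ to $n$.
The kernel $N$ of $\chi_0$ is the increasing union of the groups $N_k=t^{-k}Ft^k$.

\paragraph{Step 1: $G$ is hyperbolic.}
We first check that $\psi(F)$ is closed under taking roots in $F$.
Its Stallings graph is a rose with three petals. The words $y^3$, $x^3$ and $bxb\m$ can be read in the first, second and third petal respectively,
and each of them labels only one path in the graph.
Let $w\neq 1$ be cyclically reduced, and assume that $w^d$ labels a closed path. This path crosses a whole petal.
The corresponding periodic bi-infinite path and its shift by $|w|$ have the same label, and this label contains one of the three words or its inverse.
So they agree somewhere, hence everywhere, and $w$ labels a closed path at the same vertex. This proves our assertion.
It follows that if $g$ is not a proper power, neither is $\psi(g)$.

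By Mutanguha's theorem \cite{Mut}, $G$ is hyperbolic if it contains no subgroup $\grp{g,s\mid sgs\m=g^d}$ with $d\geq1$.
Consider such a subgroup. We can assume that $\chi_0(g)=0$, changing the basis if $d=1$. Then $\chi_0(s)\neq0$ because $N$ is locally free.
After conjugating by a power of $t$, we get $g\in F$, and one of $s,s\m$ lies in $Ft^k$ with $k>0$.
In the second case, $g$ is conjugate to $\psi^k(g)^d$ in $F$, which lengths forbid.
In the first case, $\psi^k(g)$ is conjugate to $g^d$ in $F$, so $d=5^k$. By uniqueness of roots, we may assume that $g$ is not a proper power.
But $\psi^k(g)$ is one, a contradiction.

\paragraph{Step 2: $N$ is freely indecomposable.}
Assume that $N=N'*N''$ with both factors non-trivial, and let $z\in N'\cup N''$.
For large $k$, we have $z\in N_k$, and $z$ lies in a proper free factor of $N_{k+2}$ by Kurosh's theorem.
Let $g=t^kzt^{-k}\in F$. Then $\psi^2(g)$ lies in a proper free factor of $F$.
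By Whitehead's lemma \cite{Sta}, its Whitehead graph is disconnected or has a cut vertex.

The word $\psi^2(b)$ contains $bx$, $yx$, $yb$, $b\m y$, $xy$ and $xb\m$.
These subwords give a cycle through the six vertices $b\m,x,y\m,b,y,x\m$ of the Whitehead graph.
Therefore the cyclic reduction of $g$ does not involve $b$, and $\chi_1(z)=0$.
Thus $\chi_1$ vanishes on $N$. This is absurd since $b\in N$.

\paragraph{Step 3: $G$ has no cyclic splitting.}
Let $T$ be a splitting over a cyclic group $Z$. If $F$ fixed a vertex, this would be the only fixed point of $tFt\m$, and $G$ would fix it.
So $F$ has a non-trivial minimal subtree $T_F$, and $tT_F\subset T_F$.
If $\chi_0(Z)\neq0$, then $N$ acts on $T$ with trivial edge stabilizers, contradicting step 2.
If $\chi_0(Z)=0$, there is a function $\eta$ on the edges of $T$ such that $\eta(g\eps)=\eta(\eps)+\chi_0(g)$.
It is bounded on $T_F$ because $T_F/F$ is finite. This contradicts $tT_F\subset T_F$.

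\paragraph{Step 4: the splittings.}
For $n\geq0$, use the generator $b_n=bt^{-n}$ instead of $b$. The relation $tbt\m=\psi(b)$ becomes
$$tb_nt\m=b_n\,\psi^n(x)\,b_n\m\,y\,b_n.$$
The corresponding endomorphism of the free group on $x,y,b_n$ is injective, for the same reason as $\psi$.
So $G$ is an ascending HNN extension of the free group $\grp{x,y,b_n}$ of rank $3$.
The elliptic elements of its Bass--Serre tree $T_n$ are the elements of $\ker\chi_n$.

Assume that a tree $S$ dominates $T_n$ and $T_m$, with $n\neq m$. Then $\chi_n$ and $\chi_m$ factor through the free group $L=\pi_1(S/G)$.
They are linearly independent, so $L$ is non-abelian.
The image of $\ker\chi_n$ in $L$ is an increasing union of subgroups of rank at most $3$, so it is finitely generated by Takahasi's theorem.
But it is the kernel of an epimorphism $L\to\bbZ$, a contradiction.
\end{proof}

\section{Intersection number of unfolded splittings}\label{sec_inter}

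In this section, $G$ is any finitely generated group. Let $T_1,T_2$ be unfolded splittings over finitely generated groups,
such that the edge stabilizers of each tree are not elliptic in the other one.
Denote by $\Min_T(H)$ the minimal subtree of $H$ in $T$, and by $G_x$ the stabilizer of $x$.
By \cite{FP} and \cite[Proposition 12.1]{Gui05}, the two sets
$$\bigcup_{x\in T_1}\{x\}\times\Min_{T_2}(G_x)\qquad\text{and}\qquad\bigcup_{x\in T_2}\Min_{T_1}(G_x)\times\{x\}$$
coincide. They form a simply connected subcomplex $\calc\subset T_1\times T_2$, Guirardel's \emph{core}.
The number of orbits of squares of $\calc$ is Scott's intersection number $i(T_1,T_2)$ \cite{Sco,Gui05}.

\begin{prop}\label{prop_inter}
Assume that $G$ is torsion-free and has no cyclic splitting. Let $T_1,T_2$ be as above, with free edge stabilizers of ranks $r_1,r_2$.
If no non-trivial element fixes an edge in both trees, then
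$$i(T_1,T_2)\leq 36\,(r_1-1)(r_2-1).$$
\end{prop}

The last hypothesis cannot be removed. In the example of Theorem \ref{thm_fp}, the fixed subtrees of $a_0$ and $b_k$ in $T_m$ are joined
by $|k-m|-1$ edges of the axis of $t$ when $|k-m|\geq2$. These edges lie in $\Min_{T_m}(C_k)$, and the exponent sum of $t$ shows that they are in distinct $C_k$-orbits.
So $i(T_k,T_m)\geq|k-m|-1$.

\begin{proof}
Let $\eps_1$ be an edge of $T_1$. The quotient $\Gamma=\Min_{T_2}(G_{\eps_1})/G_{\eps_1}$ is a graph of groups with trivial edge groups, so
$$r_1-1=\sum_{v\in\Gamma}\left(\rk(\Gamma_v)-1+\tfrac12\val(v)\right).$$
Say that $v$ is \emph{regular} if it has valence $2$ and its group $\Gamma_v$ is trivial. Any other vertex contributes at least $\val(v)/6$ to the sum, and there is one
because $r_1\geq2$. So these vertices cut $\Gamma$ into at most $3(r_1-1)$ segments.
A \emph{vertical strip} is a translate of $\eps_1\times I$, where $I$ is a lift of one of these segments. Define horizontal strips symmetrically.
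Each square of $\calc$ lies in exactly one strip of each kind.
An edge between two consecutive squares of a strip has trivial stabilizer, and lies in no other square.

Orient the edges of $T_1$ and $T_2$, and the strips, in an invariant way; strips have trivial stabilizer since $G$ is torsion-free.
The \emph{type} of a square records the orbits of its two strips, and for each of them, whether its orientation agrees with that of the
parallel side of the square. There are at most $36(r_1-1)(r_2-1)$ types.
If the inequality fails, two squares $\sigma,\sigma'$ in distinct orbits have the same type.
We can assume that they lie in the same horizontal strip, and that $\sigma'$ and $g\sigma$ lie in the same vertical strip for some $g\in G$.

Write $\sigma=\eps_1\times\eps_2$, so that $\sigma'=g\eps_1\times\eps_2$. Since the types agree, $\eps_j$ and $g\eps_j$ are distinct coherently oriented edges of $T_j$.
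So $g$ is hyperbolic in both trees. Join the center of $\sigma$ horizontally to the center of $\sigma'$, and then vertically to the center of $g\sigma$.
The $\grp{g}$-translates of this path form a monotone staircase $L\subset\calc$. It crosses only edges lying in exactly two squares.
As $\calc$ is simply connected, $L$ separates it into two components, both invariant under $g^2$.

Let $M=\Min_{T_2}(G_{g\eps_1})$, and let $M^-,M^+$ be the half-trees of $M$ lying before $\eps_2$ and after $g\eps_2$.
The sets $g\eps_1\times M^-$ and $g\eps_1\times M^+$ lie on opposite sides of $L$. Fix a vertex $*$ of $g\eps_1\times M$.
By minimality of $M$, each of these two sets contains $c\,*$ for infinitely many $c\in G_{g\eps_1}$.
These elements $c$ lie in distinct cosets of $\grp{g}$, because $\grp{g}\cap G_{g\eps_1}=1$.
Extend the orbit map of $*$ to an equivariant map from a Cayley graph of $G$ to the $1$-skeleton of $\calc$.
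The line $L$ crosses finitely many $\grp{g}$-orbits of edges, and they have trivial stabilizers.
So only finitely many $\grp{g}$-orbits of edges of the Cayley graph have an image meeting $L$.

Thus the quotient of the Cayley graph by $\grp{g^2}$ has at least two ends. The group $G$ is one-ended by Stallings' theorem.
By the algebraic annulus theorem of Dunwoody and Swenson \cite{DSw}, it splits over a two-ended subgroup or is virtually a closed surface group.
Since $G$ is torsion-free, it has a cyclic splitting in both cases, a contradiction.
\end{proof}

\end{document}
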